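# On the multiplicative complexity of general bilinear maps.

Claude

*Autonomous unpublished manuscript*

*Abstract:* How many nonscalar multiplications and divisions are needed to evaluate a general bilinear map $\mathbb C^a\times\mathbb C^b\to\mathbb C^c$? The answer lies between the generic tensor rank and one half of it. We prove that:

- if $c\ge\max\{a,b\}$ and the dimensions grow proportionally, the answer is asymptotic to the generic rank, and for $a=b=c=n$ it is $n^2/3+O(n)$ (Theorem 2.5 and Corollary 2.6);
- every $n\times n\times n$ map can nevertheless be approximated with $3n^2/10+O(n^{3/2})$ multiplications;
- in some formats with $a<b<2a$ and $c$ small, the exact answer is smaller than the generic rank by a constant factor.

## 0. Introduction.

There are two classical ways of counting the multiplications needed to evaluate a bilinear map $T(x,y)$ (see e.g. [BCS, Ch. 14]). The *rank* $R(T)$ counts products of a linear form in $x$ with a linear form in $y$. The *multiplicative complexity* $L(T)$ counts the nonscalar multiplications and divisions of an arbitrary straight-line program. Strassen [St1] showed that, in the second count, it is enough to use products of two linear forms in all the variables. It follows that
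$$R(T)/2\le L(T)\le R(T).$$
The extra freedom in $L$ comes from the commutativity of the variables, and the first example is due to Winograd [W].

**Example 0.1:** We have
$$x_1y_1+x_2y_2=(x_1+y_2)(x_2+y_1)-x_1x_2-y_1y_2 .$$
When an $n\times2$ matrix is multiplied by a $2\times n$ matrix, the correction $x_1x_2$ is computed once for each row and the correction $y_1y_2$ once for each column. So $n^2+2n$ multiplications suffice.

For a general map the rank is well understood. After the work of Strassen [St2], Lickteig [L] proved that the generic rank in format $n\times n\times n$ is $\lceil n^3/(3n-2)\rceil$ for $n\neq3$, and that it is asymptotic to $abc/(a+b+c)$ when $a,b,c$ grow proportionally. Recently Buczyński and Michałek [BM] proved that the maximal rank has the same leading term.

Much less is known about $L$. Ja'Ja' [J] proved that $L=R$ for pairs of bilinear forms over an algebraically closed field. For a general $n\times n\times n$ map, the best lower bound that we know of is the count of parameters. Each product, together with its output coefficients, involves about $5n$ constants, and so the leading coefficient is confined only to the interval $[1/5,1/3]$. The difficulty is that the unwanted terms, quadratic in $x$ alone or in $y$ alone, must cancel. The equations expressing this are far from independent, and one has to control all the components of their zero locus.

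In Section 2 we do this and find that the coefficient is $1/3$. More precisely, a general $n\times n\times n$ map has
$$L(T)\ \ge\ n^2/3-4n .$$
We obtain the leading term for all proportional formats in which the output has the largest dimension. Together with [BM], this also determines the leading term of the worst-case multiplicative complexity in those formats.

In Section 3 we show that approximate algorithms do better: the coefficient $1/3$ can be lowered to $3/10$. Thus the bound above cannot be proved with polynomials that vanish on all quadratic maps of small complexity.

In Section 4 we show that a restriction on the format is necessary, by finding formats in which commutativity saves a fixed fraction of the multiplications for a general map. When the output is not the largest space we do not determine the leading term. We prove only that the saving is asymptotically at most one fifth.

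## 1. Preliminaries.

We work over $\mathbb C$. Let $A,B,C$ be vector spaces of dimensions $a,b,c$ and put $V=A\oplus B$. Then $S^2V=S^2A\oplus(A\otimes B)\oplus S^2B$, and a bilinear map $A^*\times B^*\to C$ is an element
$$T\in A\otimes B\otimes C\subset S^2V\otimes C .$$

**Definition 1.1:** For $T\in S^2V\otimes C$, the *multiplicative complexity* $L(T)$ is the least $r$ for which there is an expression
$$T=\sum_{i=1}^r u_iv_i\otimes z_i,\qquad u_i,v_i\in V,\quad z_i\in C. \tag{1}$$
The *border multiplicative complexity* $\underline L(T)$ is the least $r$ such that $T$ is a limit, in $S^2V\otimes C$, of such sums.

By [St1] (see also [BCS, §14.1]) this definition of $L$ agrees with the one in the Introduction.

We let $\Sigma_r$ be the closure of $\{T\in A\otimes B\otimes C\mid L(T)\le r\}$. We write $L_{gen}$ and $R_{gen}$ for the complexity and the rank of a general $T\in A\otimes B\otimes C$, and $L_{max}$, $R_{max}$ for the maximal values. So $L_{gen}$ is the least $r$ with $\dim\Sigma_r=abc$.

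For fixed positive real numbers $\alpha,\beta,\gamma$, the formats *of shape* $(\alpha,\beta,\gamma)$ are those with $a=\lfloor\alpha n\rfloor$, $b=\lfloor\beta n\rfloor$, $c=\lfloor\gamma n\rfloor$. Implied constants may depend on the shape. We will use the following results on rank.

**Proposition 1.2:** ([L]; [BM, Lemma 4.1 and Theorem 1.1]) *For formats of shape $(\alpha,\beta,\gamma)$,*
$$R_{gen}=\frac{\alpha\beta\gamma}{\alpha+\beta+\gamma}\,n^2+O(n),\qquad R_{max}=\frac{\alpha\beta\gamma}{\alpha+\beta+\gamma}\,n^2+O(n^{3/2}).$$

We will also need the symmetry of the geometric rank of Kopparty, Moshkovitz and Zuiddam, in the following form.

**Proposition 1.3:** ([KMZ, Theorems 3.1 and 3.2]) *Let $f:U\times U'\times E\to\mathbb C$ be trilinear. Then*
$$\operatorname{codim}\{(u,u')\mid f(u,u',\cdot)=0\}=\min_k\Big(k+\operatorname{codim}\{S\in E\mid \operatorname{rk}f(\cdot,\cdot,S)=k\}\Big),$$
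*where $k$ runs over the ranks that occur.*

We end the section with two short lemmas. The first is standard.

**Lemma 1.4:** *Let $f_i$ be polynomials on $\mathbb C^N$ with $\deg f_i\le m_i$, $m_i\ge1$, and let $g_i$ be the homogeneous part of $f_i$ of degree $m_i$. Then $\dim\{f_i=0\ \forall i\}\le\dim\{g_i=0\ \forall i\}$.*

*Proof:* We may assume that the first set is nonempty, of dimension $k$. Homogenize each $f_i$ to degree $m_i$ with a new variable $x_0$. We obtain a cone of dimension at least $k+1$, whose section by $x_0=0$ is the second set. ∎

The second is the stationarity lemma of Blomenhofer and Casarotti [BC, §3], which goes back to Ådlandsvik [A] and Nenashev [N]. We need it for modules that are not irreducible, so we repeat their argument. It will not be used before Section 3.

**Lemma 1.5:** *Let a group $G$ act linearly on a finite-dimensional space $W$, and let $W_0$ be a submodule contained in every nonzero submodule. Let $P$ be an irreducible $G$-variety and $p\mapsto T_p$ an equivariant morphism from $P$ to the Grassmannian of $e$-dimensional subspaces of $W$, $e\ge1$. If $r\ge e+(\dim W)/e$, then $T_{p_1}+\dots+T_{p_r}\supseteq W_0$ for general $p_1,\dots,p_r$.*

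*Proof:* Put $\Lambda_k=T_{p_1}+\dots+T_{p_k}$ and $e_k=\dim(\Lambda_k\cap T_p)$, all points being general. The $e_k$ are nondecreasing and at most $e$. For $k_0=\lfloor(\dim W)/e\rfloor$ we have $e_{k_0}>0$, since otherwise $\dim\Lambda_{k_0+1}>\dim W$. Hence $0<e_k=e_{k+1}$ for some $k<k_0+e$.

For this $k$ we have $\Lambda_k\cap T_p=\Lambda_{k+1}\cap T_p$. So $\Lambda_k\cap T_p$ does not change when one of $p_1,\dots,p_k$ is replaced by another general point. Replacing them one at a time, we find a nonzero vector which lies in $\Lambda_k$ for a dense set of $k$-tuples. By continuity it lies in $\Lambda_k$ for every $k$-tuple at which $\dim\Lambda_k$ is maximal. The intersection of all those $\Lambda_k$ is thus a nonzero submodule, and it contains $W_0$. ∎

## 2. The main idea: the case of a large output.

Write the factors in (1) as $u_i=u_i^A+u_i^B$ and $v_i=v_i^A+v_i^B$. The sum is bilinear exactly when
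$$\sum_i u_i^Av_i^A\otimes z_i=0\qquad\text{and}\qquad\sum_i u_i^Bv_i^B\otimes z_i=0. \tag{2}$$
Once the $z_i$ are fixed, these are two separate systems of the same kind. So, for vector spaces $X,D$ of dimensions $x,d$ and for $z=(z_1,\dots,z_r)\in D^r$, we put
$$F_z(X)=\Big\{(p_i,q_i)_{i=1}^r\in X^{2r}\ \Big|\ \sum_i p_iq_i\otimes z_i=0\ \text{ in } S^2X\otimes D\Big\}.$$
The solutions with all $q_i=0$ form a space of dimension $xr$. If we always had $\dim F_z(X)=xr$, each product would carry only $a+b+c$ parameters, as it does for the rank. The next example shows that this fails, and also suggests the remedy.

**Example 2.1:** Let $d=1$, $z_i=1$ and $r\le x$. A point of $F_z(X)$ is a linear map $X^*\to\mathbb C^{2r}$ whose image is isotropic for a nondegenerate quadratic form. The maximal isotropic subspaces form a family of dimension $\binom r2$, so $\dim F_z(X)\ge xr+\binom r2$.

Now let $x=d=n$ be divisible by $3$, and let $z$ consist of the vectors of a basis of $D$, each repeated $n/3$ times. Then $r=n^2/3$, and $\dim F_z(X)$ exceeds $xr$ by at least $n^3/18-O(n^2)$. On the other hand, such tuples $z$ have codimension $n^3/3-O(n^2)$ in $D^r$.

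We will show that excess in $F_z(X)$ is always paid for by the special position of $z$. Since the two systems in (2) share the same $z$, each of them may be charged only half of its codimension.

Let $E=(S^2X\otimes D)^*$. We view $S\in E$ as a symmetric $x\times x$ matrix $S(w)$ depending linearly on $w\in D$, and we put
$$Y_\rho(S)=\{w\in D\mid S(w)\text{ has corank }\rho\}.$$
Our first goal is to show that few $S$ have a large locus $Y_\rho(S)$. We begin with a line. The components of the set of symmetric pencils of bounded rank were found in [DDD]; here the rank condition is imposed only to finite order.

**Lemma 2.2:** *Let $S_0$ be a symmetric $x\times x$ matrix of corank $\rho$, and let $N\ge2$ be even. The set of symmetric matrices $S_1$ for which all minors of size $x-\rho+1$ of $S_0+tS_1$ vanish modulo $t^{N+1}$ has codimension at least*
$$\frac{\rho x}2-\frac{x^2}N .$$

*Proof:* There is nothing to prove if $\rho=0$ or $N=2$. So let $\rho\geq1$ and $N=2s+2$ with $s\ge1$, and put $\nu=x-\rho$. After a change of basis,
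$$S_0=\begin{pmatrix}I_\nu&0\\0&0\end{pmatrix},\qquad S_1=\begin{pmatrix}P&Q\\Q^\top&H\end{pmatrix}.$$
The minors which border the upper left block are, up to the unit $\det(I+tP)$, the entries of $tH-t^2Q^\top(I+tP)^{-1}Q$. Hence
$$H=0,\qquad Q^\top P^mQ=0\quad\text{for }0\le m\le2s .$$

Let $K_i\subset\mathbb C^\nu$ be the span of the columns of $Q,PQ,\dots,P^iQ$, and let $K_{-1}=0$. By the equations above $K_s$ is isotropic, so $l=\dim K_s\le\nu/2$. Put $k=\dim K_{s-1}$ and $\delta=l-k$. Since $P$ maps $K_i/K_{i-1}$ onto $K_{i+1}/K_i$, we have $(s+1)\delta\le l$, and so $\delta\le\nu/N$.

Fix $k$ and $l$. The flags $K\subset K'$ of these dimensions, with $K'$ isotropic, form a family of dimension
$$l(\nu-l)-\binom{l+1}2+k\delta .$$
For a fixed flag, $\operatorname{im}Q\subset K$ imposes $\rho(\nu-k)$ conditions on $Q$. The inclusion $PK\subset K'$ says that the symmetric form $P$ vanishes on $K\times K'^\perp$. As $K\subset K'^\perp$, this imposes $k(\nu-l)-\binom k2$ conditions on $P$. Subtracting the dimension of the family of flags, we see that the pairs $(P,Q)$ with the given $k,l$ have codimension at least
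$$\rho(\nu-k)-\delta(\nu-l)+k+\binom{\delta+1}2\ \ge\ \frac{\rho\nu}2-\frac{\nu^2}N .$$
Finally, $H=0$ imposes $\binom{\rho+1}2\ge\rho^2/2$ further conditions. ∎

The locus $Y_\rho(S)$ need not contain any line except those through the origin, so we use arcs instead. Their order will be large enough for Lemma 2.2 to be useful, and small enough that they do not depend on too many parameters.

**Lemma 2.3:** *Let $\mathcal S\subset E$ be a nonempty locally closed set of codimension $\sigma$, and let $1\le h\le d$. Suppose that $\dim Y_\rho(S)=d+1-h$ for all $S\in\mathcal S$. Then*
$$\frac{2\sigma}x\ \ge\ (d-h)\Big(\rho-\frac h2\Big)-17d .$$

*Proof:* We may assume $\rho>17$, so that $x\ge18$. Put $m=d-h$ and $N=2\lfloor x/8\rfloor$. Then $x/8\le N\le x/4$.

Let $\mathcal J$ be the variety whose points consist of a vector $w_0\in D$ and $m$ arcs in $D$,
$$w_k(t)=w_0+w_{k1}t+\dots+w_{kN}t^N,\qquad k=1,\dots,m,$$
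such that $w_0,w_{11},\dots,w_{m1}$ are linearly independent. It has dimension $d(1+mN)$. Let $\mathcal W\subset\mathcal S\times\mathcal J$ be defined by two conditions: $S(w_0)$ has corank $\rho$, and the minors of size $x-\rho+1$ of each $S(w_k(t))$ vanish modulo $t^{N+1}$. We estimate $\dim\mathcal W$ through the two projections.

For $S\in\mathcal S$, the set $Y_\rho(S)\setminus\{0\}$ contains a complex manifold of dimension $m+1$. The $N$-jets of $m$ arcs in this manifold with a common origin form a family of dimension $(m+1)(1+mN)$. On this family the independence condition is open and nonempty. Therefore
$$\dim\mathcal W\ \ge\ \dim E-\sigma+(m+1)(1+mN). \tag{3}$$

Now fix a point of $\mathcal J$, and complete $w_0,w_{11},\dots,w_{m1}$ to a basis of $D$. An element $S\in E$ is given by its values $S_0,S_1,\dots,S_{d-1}$ on this basis. Fix also $S_0$, of corank $\rho$. We have
$$S(w_k(t))=S_0+tS_k+\sum_{j=2}^N t^jS(w_{kj}),$$
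and each $S(w_{kj})$ is an affine function of $S_1,\dots,S_{d-1}$. So the coefficient of $t^j$ in a minor of $S(w_k(t))$ is a polynomial of degree at most $j$ in the entries of $S_1,\dots,S_{d-1}$. Its homogeneous part of degree $j$ is the coefficient of $t^j$ in the same minor of $S_0+tS_k$.

For different $k$ these homogeneous parts involve disjoint sets of variables. By Lemmas 1.4 and 2.2, the admissible $(S_1,\dots,S_{d-1})$ have codimension at least $mg$, where $g=\rho x/2-8x$. Hence
$$\dim\mathcal W\ \le\ d(1+mN)+\dim E-mg. \tag{4}$$

From (3) and (4),
$$\sigma\ \ge\ mg-(h-1)(1+mN)\ \ge\ \frac{mx}2\Big(\rho-16-\frac h2\Big)-d .$$
Since $16m+2d/x\le17d$, the lemma follows. ∎

We can now bound $F_z(X)$, provided that the $z_i$ are not concentrated in a small subspace. For a real number $\lambda>0$, call $z\in D^r$ *$\lambda$-sparse* if
$$|I|\le\lambda\dim\langle z_i\mid i\in I\rangle\qquad\text{for all }I\subset\{1,\dots,r\}.$$
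This is an open condition. It implies that all $z_i\ne0$ and that $r\le\lambda d$.

**Proposition 2.4:** *Let $\mathcal Z\subset D^r$ be an irreducible locally closed set of $\lambda$-sparse tuples, of codimension $\kappa$ in $D^r$. Then, for general $z\in\mathcal Z$:*

*1) $\dim F_z(X)\le xr+\lambda r/2$;*

*2) if $c$ is a number with $c\ge d$, $c\ge2\lambda$ and $\frac1\lambda\ge\frac1c+\frac2x$, then*
$$\dim F_z(X)\ \le\ xr+\frac\kappa2+\frac r2\,(c-d+35).$$

*Proof:* Apply Proposition 1.3 to $f(p,q,S)=\sum_iS(z_i)(p_i,q_i)$. The rank of $f(\cdot,\cdot,S)$ is the sum of the ranks of the $S(z_i)$. For $\rho=(\rho_1,\dots,\rho_r)$, let $E_{z,\rho}$ be the set of $S\in E$ such that $S(z_i)$ has corank $\rho_i$ for every $i$. We obtain
$$\dim F_z(X)=xr+\max_\rho\Big(\sum_i\rho_i-\operatorname{codim}E_{z,\rho}\Big),$$
the maximum being over the $\rho$ with $E_{z,\rho}\ne\emptyset$. After shrinking $\mathcal Z$, we may assume that each $\dim E_{z,\rho}$ is independent of $z\in\mathcal Z$. Fix a $\rho$ which attains the maximum and put $\eta=\operatorname{codim}E_{z,\rho}$. We have to bound $\sum\rho_i-\eta$.

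1) Number the indices so that $\rho_1\ge\dots\ge\rho_r$, and let $J$ be the set of $i$ with $z_i\notin\langle z_1,\dots,z_{i-1}\rangle$. By sparseness, $J$ contains at least $m/\lambda$ of the first $m$ indices, for every $m$. Summation by parts gives $\sum_{i\in J}\rho_i^2\ge\lambda^{-1}\sum_{i=1}^r\rho_i^2$. The matrices $S(z_i)$, $i\in J$, can be prescribed independently, and symmetric matrices of corank $\rho_i$ have codimension $\binom{\rho_i+1}2$. Thus
$$\eta\ \ge\ \frac1{2\lambda}\sum_{i=1}^r\rho_i^2. \tag{5}$$
Since $\rho_i-\rho_i^2/(2\lambda)\le\lambda/2$, this proves 1).

2) The set $\{(z,S)\mid z\in\mathcal Z,\ S\in E_{z,\rho}\}$ has an irreducible component $\mathcal I$ with
$$\dim\mathcal I=dr-\kappa+\dim E-\eta .$$
After replacing $\mathcal I$ by a dense open subset, we may assume that its image $\mathcal S\subset E$ is locally closed, and that each $\dim Y_{\rho_i}(S)$ is constant for $S\in\mathcal S$. Let $\sigma=\operatorname{codim}\mathcal S$. For $(z,S)\in\mathcal I$, the set $Y_{\rho_i}(S)$ contains the nonzero multiples of $z_i$. So we can write
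$$\dim Y_{\rho_i}(S)=d+1-h_i,\qquad 1\le h_i\le d .$$

Now $\mathcal I\subset\mathcal Z\times\mathcal S$, and the fibre of $\mathcal I$ over $S$ lies in $\prod_iY_{\rho_i}(S)$. These two inclusions give, respectively,
$$\eta\ge\sigma, \tag{6}$$
$$\eta\ge\sigma-\kappa+\sum_i(h_i-1). \tag{7}$$
Add (5), (6), (7) with the nonnegative weights $\lambda/c$, $\ 1/2-\lambda/c$, $\ 1/2$. We get
$$\eta\ \ge\ \frac1{2c}\sum_i\rho_i^2+\Big(1-\frac\lambda c\Big)\sigma+\frac12\sum_i(h_i-1)-\frac\kappa2 .$$

Put $\theta_i=h_i/d\in(0,1]$. By hypothesis $1-\lambda/c\ge2\lambda/x$, and by sparseness $\lambda\ge r/d$. Applying Lemma 2.3 once for each $i$, we find
$$\Big(1-\frac\lambda c\Big)\sigma\ \ge\ \frac rd\cdot\frac{2\sigma}x\ \ge\ \sum_i\Big[(1-\theta_i)\Big(\rho_i-\frac{\theta_id}2\Big)-17\Big].$$
The last two inequalities give
$$\sum_i\rho_i-\eta\ \le\ \frac\kappa2+\sum_i\Big[\theta_i\rho_i-\frac{\rho_i^2}{2c}-\frac{\theta_i^2d}2+\frac{35}2\Big].$$
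Since $\theta_i\rho_i-\rho_i^2/(2c)\le\theta_i^2c/2$ and $c\ge d$, each bracket is at most $(c-d+35)/2$. ∎

We come to the main result. It remains to combine the two systems in (2) and to remove the assumption of sparseness.

**Theorem 2.5:** *Let $a,b,c,r$ be positive integers. Then:*

*1) if $c\ge\max\{a,b\}$, we have $\ \dim\Sigma_r\le r(a+b+c+35)+c^2/4$;*

*2) in every format, we have $\ \dim\Sigma_r\le\frac54\,r(a+b+c)+c^2/4$.*

*Proof:* Put
$$\lambda=\frac{ab}{a+b+c}.$$
Let $\varepsilon=35$ in case 1) and $\varepsilon=\lambda$ in case 2). Since $\lambda\le(a+b+c)/4$, it suffices to prove that $\dim\Sigma_r\le r(a+b+c+\varepsilon)+c^2/4$.

For a space $D$ of dimension $d\le c$, let $\Sigma'_s(D)\subset A\otimes B\otimes D$ be the constructible set of tensors having an expression (1) of length $s$ whose tuple $z$ is $\lambda$-sparse. We first show that
$$\dim\Sigma'_s(D)\le s(a+b+c+\varepsilon). \tag{8}$$

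This is clear if $s=0$. Otherwise, let $\mathcal D$ be an irreducible component of the variety of tuples $(u_i,v_i,z_i)_{i=1}^s$ which satisfy (2) and have $\lambda$-sparse $z$. Its image in $D^s$ is dense in an irreducible locally closed set $\mathcal Z$ of $\lambda$-sparse tuples, say of codimension $\kappa$. By (2), for general $z\in\mathcal Z$,
$$\dim\mathcal D\ \le\ ds-\kappa+\dim F_z(A)+\dim F_z(B).$$
In case 2), (8) now follows from Proposition 2.4, 1). In case 1), the inequality $b\le c$ gives
$$\frac1\lambda=\frac1a+\frac1b+\frac c{ab}\ \ge\ \frac1c+\frac2a ,$$
and $a\le c$ gives the same with $b$ in place of $a$. In particular $\lambda\le c/3$. So Proposition 2.4, 2) applies to both $A$ and $B$, and
$$\dim\mathcal D\ \le\ ds-\kappa+(a+b)s+\kappa+s(c-d+35)=s(a+b+c+35).$$
This proves (8).

Now let $T\in A\otimes B\otimes C$ have an arbitrary expression (1) of length $r$. For $I\subset\{1,\dots,r\}$ put $C_I=\langle z_i\mid i\in I\rangle$. Choose $I$ so that $|I|-\lambda\dim C_I$ is maximal, and let $k=\dim C_I$. Comparing $I$ with the empty set, we get $|I|\ge\lambda k$. Comparing it with $I\cup J$, for $J$ disjoint from $I$, we get
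$$|J|\le\lambda\dim(C_{I\cup J}/C_I).$$
Thus the classes of the $z_i$, $i\notin I$, form a $\lambda$-sparse tuple in $C/C_I$. The image of $T$ in $A\otimes B\otimes(C/C_I)$ therefore lies in $\Sigma'_{r-|I|}(C/C_I)$.

Fix $k$ and $|I|$, for which there are finitely many choices. The subspace $C_I$ depends on $k(c-k)\le c^2/4$ parameters. Once $C_I$ and the image of $T$ are given, $T$ depends on
$$abk=\lambda k(a+b+c)\le|I|(a+b+c)$$
parameters. By (8), the tensors $T$ in question form a set of dimension at most
$$\frac{c^2}4+|I|(a+b+c)+(r-|I|)(a+b+c+\varepsilon),$$
and the theorem follows. ∎

**Corollary 2.6:** *i) If $c\ge\max\{a,b\}$, then*
$$L_{gen}\ \ge\ \frac{abc-c^2/4}{a+b+c+35}.$$

*ii) In format $n\times n\times n$, $n\ne3$,*
$$\frac{n^2}3-4n\ \le\ L_{gen}\ \le\ \Big\lceil\frac{n^3}{3n-2}\Big\rceil .$$

*iii) For formats of shape $(\alpha,\beta,\gamma)$ with $\gamma\ge\max\{\alpha,\beta\}$,*
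$$L_{gen}=\frac{\alpha\beta\gamma}{\alpha+\beta+\gamma}\,n^2+O(n),\qquad L_{max}=\frac{\alpha\beta\gamma}{\alpha+\beta+\gamma}\,n^2+O(n^{3/2}).$$

*iv) For formats of any fixed shape, $L_{gen}\ge\frac45R_{gen}-O(n)$.*

*Proof:* For $r=L_{gen}$ we have $\dim\Sigma_r=abc$, which gives i). The lower bound in ii) follows because $(n^2/3-4n)(3n+35)\le n^3-n^2/4$, and the upper bound is Lickteig's value of $R_{gen}$. Parts iii) and iv) follow from Theorem 2.5 and Proposition 1.2, since $L\le R$. ∎

**Remark 2.7:** The formula for $L_{max}$ in iii) also holds over $\mathbb R$. Real tensors are Zariski dense, so the lower bound carries over, and the upper bound of [BM] is valid over $\mathbb R$.

## 3. Approximate algorithms.

In an approximate algorithm only one of the two systems in (2) has to be solved, because the other unwanted part can be scaled away. We therefore estimate the cost of computing modulo $S^2B$.

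We adapt the method of [BM]. One looks for an expression of zero at which the differential of the sum map is surjective, and obtains it by enlarging a small format. The enlargement uses the following fact ([BM, Lemma 3.1]). For every $k\ge1$ there are $k^2+k$ triples $(\xi_j,\eta_j,\zeta_j)$ of vectors in $\mathbb C^k$ such that $\sum_j\xi_j\otimes\eta_j\otimes\zeta_j=0$, while each of the families $(\xi_j\otimes\eta_j)$, $(\xi_j\otimes\zeta_j)$, $(\eta_j\otimes\zeta_j)$ spans $\mathbb C^k\otimes\mathbb C^k$.

**Proposition 3.1:** *For formats of shape $(\alpha,\beta,\gamma)$, and for every $T\in A\otimes B\otimes C$, there is $q\in S^2B\otimes C$ with*
$$L(T+q)\le\omega n^2+O(n^{3/2}),\qquad\text{where}\quad\omega=\frac{\alpha\gamma(\alpha+2\beta)}{2(2\alpha+2\beta+\gamma)} .$$

*Proof:* Let $n$ be large, $s=\lfloor\sqrt n\rfloor$ and $k=\lceil n/s\rceil$. Take spaces $A_0,B_0,C_0$ of dimensions $\lceil\alpha s\rceil,\lceil\beta s\rceil,\lceil\gamma s\rceil$, and put $V_0=A_0\oplus B_0$. Let $P$ be the variety of triples $p=(u,v,z)\in V_0\times V_0\times C_0$ with $z\ne0$ and $u,v$ independent modulo $B_0$. Put
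$$T_p=V_0\otimes v\otimes z+u\otimes V_0\otimes z+u\otimes v\otimes C_0 ,$$
and let $\tau$ exchange the first two factors. We claim that, for $r_0=\omega s^2+O(s)$ general points $p_i=(u_i,v_i,z_i)$,
$$\sum_{i=1}^{r_0}(T_{p_i}+\tau T_{p_i})+B_0\otimes B_0\otimes C_0=V_0\otimes V_0\otimes C_0. \tag{9}$$

The left side is stable under $\tau$. So it is enough to show that the images of the $T_{p_i}$ span each of the spaces
$$W^+=(S^2V_0/S^2B_0)\otimes C_0,\qquad W^-=(\Lambda^2V_0/\Lambda^2B_0)\otimes C_0 .$$
Let $G=\{g\in GL(V_0)\mid gB_0=B_0\}\times GL(C_0)$. It acts on $W^\pm$, and it acts transitively on $P$. The module $W^\pm$ has a submodule $W_0^\pm\cong A_0\otimes B_0\otimes C_0$, and the quotient is $S^2A_0\otimes C_0$ or $\Lambda^2A_0\otimes C_0$. Under $GL(A_0)\times GL(B_0)\times GL(C_0)$ these two pieces are irreducible and not isomorphic. The complement of $W_0^\pm$ is not stable under the elements of $G$ which add to the vectors of $A_0$ their images under a linear map $A_0\to B_0$. Hence every nonzero $G$-submodule of $W^\pm$ contains $W_0^\pm$.

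Completing $u,v$ and a basis of $B_0$ to a basis of $V_0$, one reads off the following dimensions:

| module | its dimension | dimension of the image of $T_p$ |
|---|---|---|
| $W^\pm$ | $\frac12\alpha\gamma(\alpha+2\beta)s^3+O(s^2)$ | $(2\alpha+2\beta+\gamma)s+O(1)$ |
| $W^\pm/W_0^\pm$ | $\frac12\alpha^2\gamma s^3+O(s^2)$ | $(2\alpha+\gamma)s+O(1)$ |

We apply Lemma 1.5 to both rows. By the first row, the span of $\omega s^2+O(s)$ general images contains $W_0^\pm$. By the second, that many images also span $W^\pm/W_0^\pm$, because $\alpha^2\gamma/(2(2\alpha+\gamma))\le\omega$. This proves (9).

Next put $A'=A_0\otimes\mathbb C^k$, and define $B',C',V'$ in the same way. Let $r=r_0(k^2+k)=\omega n^2+O(n^{3/2})$, and let
$$\Phi:(V'\times V'\times C')^r\longrightarrow(S^2V'/S^2B')\otimes C'$$
be the map given by the sum (1). Consider the point formed by the $r$ triples $(u_i\otimes\xi_j,\ v_i\otimes\eta_j,\ z_i\otimes\zeta_j)$. It is sent to $0$ by $\Phi$. By the three spanning properties, the image of $d\Phi$ at this point is the image of
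$$\sum_iT_{p_i}\otimes(\mathbb C^k)^{\otimes3}\ \subset\ V'\otimes V'\otimes C' .$$
Exchanging the two factors $V'$ does not change the image in $S^2V'\otimes C'$, and it replaces $T_{p_i}$ by $\tau T_{p_i}$. By (9), $d\Phi$ is surjective at this point.

So the image of $\Phi$ contains a neighbourhood of $0$. It is also stable under scalar multiplication, hence $\Phi$ is onto. Finally, $A,B,C$ are quotients of $A',B',C'$, and the statement passes to quotients. ∎

**Theorem 3.2:** *For formats of shape $(\alpha,\beta,\gamma)$, every $T\in A\otimes B\otimes C$ has $\underline L(T)\le\omega n^2+O(n^{3/2})$. In particular, every $n\times n\times n$ tensor has*
$$\underline L(T)\le\frac3{10}\,n^2+O(n^{3/2}).$$

*Proof:* Take $q$ as in Proposition 3.1. The automorphism of $V$ which multiplies $A$ by $t^{-1}$ and $B$ by $t$ preserves $L$ and sends $T+q$ to $T+t^2q$. Let $t\to0$. ∎

**Remark 3.3:** For a general tensor, rank and border rank are equal. By Corollary 2.6 and Theorem 3.2, the corresponding statement for multiplicative complexity fails: a general $n\times n\times n$ tensor has $L(T)\ge(10/9-o(1))\,\underline L(T)$. Geometrically, for $r$ between the two bounds, the $r$-th secant variety of the cone $\{uv\otimes z\}\subset S^2V\otimes C$ contains the linear space $A\otimes B\otimes C$, but a general point of that space is not a sum of $r$ points of the cone.

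## 4. A particular case: inputs of unequal size.

A product $xy$, with $x\in A$ and $y\in B$, can be replaced at no cost by $x(y-x')$ with $x'\in A$. If an algorithm contains enough such products, these changes can cancel any element of $S^2A\otimes C$. Proposition 3.1 can then be used in an exact algorithm. For $b>a$ and $c$ small, a part of a minimal rank decomposition already supplies enough products.

**Theorem 4.1:** *For formats of shape $(\alpha,\beta,\gamma)$ with $\alpha<\beta<2\alpha$,*
$$L_{gen}\ \le\ \frac{\alpha\beta\gamma}{\alpha+\beta}\left(1-\frac{(\beta-\alpha)(2\alpha-\beta)}{8\alpha\beta}\right)n^2+O(n^{3/2}).$$
*In particular, if $\gamma$ is small enough with respect to $\alpha$ and $\beta$, then $\limsup_n L_{gen}/R_{gen}<1$.*

*Proof:* Let $n$ be large and put $r_0=(a+1)\lceil c/2\rceil=\frac12\alpha\gamma n^2+O(n)$. We first check that general pairs $(x_j,z_j)\in A\times C$ satisfy
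$$\sum_{j=1}^{r_0}x_jA\otimes z_j=S^2A\otimes C. \tag{10}$$
The condition is open, and $C$ is a sum of $\lceil c/2\rceil$ planes. So it is enough to give $a+1$ such pairs for a plane $\Pi$. Let $x_1,\dots,x_a$ be a basis of $A$, let $x_0=x_1+\dots+x_a$, and take $z_0,\dots,z_a\in\Pi$ pairwise independent. The pairs with $j\ge1$ give $x_ix_j\otimes\Pi$ for $1\le i<j\le a$, and also $x_j^2\otimes z_j$. Modulo these, $x_0x_j\otimes z_0$ equals $x_j^2\otimes z_0$. This proves (10).

Now put
$$\gamma_1=\frac{\beta-\alpha}{2\beta}\,\gamma,\qquad\gamma_2=\frac{\alpha+\beta}{2\beta}\,\gamma ,$$
and fix a subspace $C_1\subset C$ of dimension $\lfloor\gamma_1n\rfloor$. Then $\dim C/C_1\le\lfloor\gamma_2n\rfloor+1$, and one more output raises the rank by at most $a$. Moreover
$$\frac{\alpha\beta\gamma_2}{\alpha+\beta+\gamma_2}<\frac{\alpha\beta\gamma_2}{\alpha+\beta}=\frac{\alpha\gamma}2 .$$
By Proposition 1.2, $r_0$ exceeds the generic rank of $A\otimes B\otimes(C/C_1)$. So the sum map
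$$(A\times B\times C)^{r_0}\longrightarrow A\otimes B\otimes(C/C_1)$$
is dominant, and it remains dominant on the dense open set where (10) holds. Thus a general $T$ can be written as
$$T=\sum_{j=1}^{r_0}x_jy_j\otimes z_j+T_1,\qquad y_j\in B,\quad T_1\in A\otimes B\otimes C_1,$$
with the $(x_j,z_j)$ satisfying (10).

Apply Proposition 3.1 to $T_1$, with the roles of $A$ and $B$ exchanged. We find $q\in S^2A\otimes C_1$ with
$$L(T_1+q)\ \le\ \frac{\beta\gamma_1(2\alpha+\beta)}{4(\alpha+\beta)}\,n^2+O(n^{3/2}).$$
By (10), $q=\sum_jx_jx_j'\otimes z_j$ for some $x_j'\in A$. Therefore
$$T=\sum_{j=1}^{r_0}x_j(y_j-x_j')\otimes z_j+(T_1+q),$$
and $L(T)\le r_0+L(T_1+q)$. The coefficient of $n^2$ in this bound is
$$\frac{\alpha\gamma}2+\frac{\gamma(\beta-\alpha)(2\alpha+\beta)}{8(\alpha+\beta)}=\gamma\,\frac{8\alpha\beta-(\beta-\alpha)(2\alpha-\beta)}{8(\alpha+\beta)},$$
as required. The last statement follows from Proposition 1.2. ∎

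**Example 4.2:** In format $40n\times60n\times n$ we have
$$L_{gen}\le23.5\,n^2+O(n^{3/2}),\qquad R_{gen}=\frac{2400}{101}\,n^2+O(n),$$
and $2400/101>23.76$. On the other hand, Corollary 2.6 gives $L_{gen}=\frac{2400}{101}n^2+O(n)$ in format $40n\times n\times60n$. So the multiplicative complexity of a general tensor, unlike its rank, depends already in the leading term on which factor is taken as the output.

We do not know the answers to the following questions.

1) What is the leading term of $L_{gen}$ when $\gamma<\max\{\alpha,\beta\}$? In particular, does it agree with that of $R_{gen}$ whenever $\alpha=\beta$?

2) What is the leading term of $\underline L(T)$ for a general $n\times n\times n$ tensor? The count of parameters and Theorem 3.2 place it between $n^2/5$ and $3n^2/10$.
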